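# WHEN ENERGY-MOMENTUM COMPLEXES COINCIDE: A CONVERSE TO THE KERR-SCHILD THEOREM, APPLIED TO A CHARGED BLACK HOLE WITH SCALAR HAIR

Claude

*Autonomous unpublished manuscript*

> The Einstein, Landau-Lifshitz, Papapetrou and Weinberg prescriptions are known to agree for Kerr-Schild metrics. Assuming neither symmetries nor field equations, we classify the metrics and charts in which their superpotentials are equal and non-zero. There are five local classes, four of which are not in Kerr-Schild form. Outside an isolated system only the Kerr-Schild class survives. If the Bergmann-Thomson superpotential is to agree as well, the spacetime is locally either Kerr-Schild or a static string. The charged hairy black hole of Martínez and Troncoso, previously reported to be Kerr-Schild, lies in none of the classes: in any chart its four superpotentials can be equal only by vanishing.

## 1. Introduction

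General relativity has no tensor describing the energy of the gravitational field. Einstein used a coordinate-dependent complex instead, whose superpotential was later found by Freud [1]. Rival complexes were proposed by Landau and Lifshitz [2], Papapetrou [3], Weinberg [4], and Bergmann and Thomson [5]. All five agree in the weak-field limit, but in general they assign different energies to the same region.

In 1975 Gürses and Gürsey found that the Einstein and Landau-Lifshitz complexes coincide for Kerr-Schild metrics [6]. In 1996 Aguirregabiria, Chamorro and Virbhadra extended this to the Papapetrou and Weinberg complexes, and suggested that the coincidence was no accident [7]. Virbhadra noted that the null vector need only be geodesic, and asked why the agreement is lost in other coordinates [8]. Xulu added the Bergmann-Thomson complex to the list [9].

In 2007 Halpern applied three of the prescriptions to the charged hairy black hole of Martínez and Troncoso [10, 11]. He also recorded as an open question why some metrics give agreement and others do not. More recently Chen, Liu and Nester showed that in any spacetime the superpotentials agree on a single closed two-surface, provided the metric matches the Minkowski reference on that surface [12].

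These results all give sufficient conditions, and we know of no converse. Here we obtain necessary and sufficient conditions for the superpotentials to agree throughout a region. The starting point is that the Einstein and Weinberg superpotentials are equal exactly when certain two-forms have the same dual under the physical and the flat metric. The comparison of the Hodge duals of two metrics goes back to Trautman's work on optical geometry [13]. We derive what we need of it below.

## 2. The charged black hole with scalar hair

With $G=1$, the solution of [11] is

$$ds^2=\Big(1+\frac{q^2}{r^2}\Big)^{-1}\Delta\,dt^2-\Big(1+\frac{q^2}{r^2}\Big)^{-2}\frac{dr^2}{\Delta}-r^2d\Sigma^2,\qquad \Delta=\frac{r^2+q^2}{l^2}-1, \tag{1}$$

where $d\Sigma^2$ has curvature $-1$. For $q\neq0$ its sources are a nowhere vanishing radial electric field and a minimally coupled scalar $\phi(r)$ with $\phi'\ne0$.

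We call a metric *Kerr-Schild* if $g=\eta\pm\ell\otimes\ell$, with $\eta$ flat and $\ell$ null and tangent to geodesics. Such a metric satisfies $R_{ik}\ell^i\ell^k=0$ [14].

In [10] the metric (1) is brought to this form by a time coordinate with $dT=(1+q^2/r^2)^{-3/2}dt+F(r)\,dr$. This one-form is not closed when $q\neq0$, so no such coordinate exists. The hyperbolic base is also replaced there by a sphere. The energy found in [10] therefore does not refer to (1).

For $q\ne0$ the metric (1) has two properties that we shall need, each valid except at finitely many radii:

- **(R1)** $R_{ik}v^iv^k\neq0$ for every non-zero null vector $v$.
- **(R2)** The Riemann tensor is invertible as a map on two-forms.

For (R1), the electric and scalar contributions to $T_{ik}v^iv^k$ are both non-negative. The first vanishes only for radial $v$. For radial $v$ the second vanishes only on the horizon.

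For (R2), the map is diagonal in the static frame. Its entries are rational in $r$ and tend to the non-zero anti-de Sitter value as $r\to\infty$.

By (R1), the black hole is not Kerr-Schild in any chart. To learn whether the complexes might nevertheless agree for it, we need the general classification.

## 3. Comparing the superpotentials

Let $g$ be a smooth metric of signature $-2$ on an open subset of $\mathbb R^4$, and let $\eta={\rm diag}(1,-1,-1,-1)$. Indices are moved, and scalar products taken, with $\eta$, except that $g^{ik}$ denotes the inverse metric. We identify symmetric tensors with linear maps and often omit the sign $\otimes$. Put

$$\omega=\sqrt{-g},\qquad h=g-\eta,\qquad A^{ik}=\omega g^{ik},\qquad p=A-\eta .$$

As linear maps, $\det A=\omega^2$ and $g=\omega A^{-1}$. The *curl* of the metric and its trace are

$$C_{kli}=\partial_kg_{li}-\partial_lg_{ki},\qquad c_l=C_{lm}{}^m .$$

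Each complex has the form $U^{ikl}{}_{,l}/16\pi$, with $U$ antisymmetric in $k,l$. The Landau-Lifshitz, Einstein, Bergmann-Thomson, Papapetrou and Weinberg superpotentials are, respectively [7, 9],

$$L^{ikl}=(A^{ik}A^{lm}-A^{il}A^{km})_{,m},\qquad H^{ikl}=(A^{-1})^i{}_jL^{jkl},\qquad B^{ikl}=L^{ikl}/\omega, \tag{2}$$

$$P^{ikl}=(p^{ik}\eta^{lm}+\eta^{ik}p^{lm}-p^{il}\eta^{km}-\eta^{il}p^{km})_{,m}, \tag{3}$$

$$W_{ikl}=C_{kli}+\eta_{ik}c_l-\eta_{il}c_k . \tag{4}$$

We say that two prescriptions *agree* when their superpotentials are equal. This is equivalent to equality of the ten charges $\oint\zeta_iU^{ikl}dS_{kl}$, for the Killing vectors $\zeta$ of $\eta$, on the boundary of every small region. To see this, let $D$ be the difference of the superpotentials. The translations give $D^{ikl}{}_{,l}=0$, and the Lorentz generators then give $D^{ikl}=D^{lki}$. A tensor with this symmetry that is antisymmetric in $k,l$ vanishes.

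Contracting (4) on $i,l$ gives $-2c_k$, so $W$ determines $C$. Expanding (2) gives

$$L^{ikl}=P^{ikl}+(p^{ik}p^{lm}-p^{il}p^{km})_{,m}. \tag{5}$$

Substitution shows that $P$ is obtained from $W$ on replacing $h$ by $-\bar p$, where $\bar p=p-\frac12\eta\,{\rm tr}\,p$.

At a point where $g=\eta$ we have $p=0$ and $\partial h=-\partial\bar p$, so $H=L=P=W$ there. Since $H_i{}^{kl}$ is a tensor density under linear changes of coordinates, it follows that at any point

$$H_i{}^{kl}=\hat C^{kl}{}_i+\delta_i^k\hat C^{lm}{}_m-\delta_i^l\hat C^{km}{}_m,\qquad \hat C^{kl}{}_i=\omega g^{km}g^{ln}C_{mni}. \tag{6}$$

This is a standard form of Freud's superpotential [12]. Comparison with (4) shows that $H=W$ if and only if $\hat C=C$.

We conclude that $H=L=P=W$ is equivalent to the following three conditions.

- **(a)** Each of the four two-forms $C_{kli}$, with $i$ fixed, lies in $\mathcal F=\{F:\ A^k{}_mA^l{}_nF^{mn}=\omega F^{kl}\}$.
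- **(b)** $A^i{}_jW^{jkl}=W^{ikl}$.
- **(c)** The tensor $X=h+\bar p$ has zero curl.

Where the common value is not zero, $B$ shares it exactly when $\omega=1$.

## 4. Restricting the metric at a point

Suppose that (a) and (b) hold at a point where $C\neq0$ and $h\ne0$. Then $\mathcal F\neq0$, and $1$ is an eigenvalue of $A$.

The equation defining $\mathcal F$ says that $*_gF=*_\eta F$. Both dualities square to $-1$, so $\mathcal F$ is invariant under them. Two-forms make up a three-dimensional complex space under duality, and a subspace consisting of null forms has complex dimension at most one. Hence either $\mathcal F$ contains a non-null form, or $\mathcal F=\ell\wedge\ell^\perp$ for a null vector $\ell$.

**The non-null case.** After a duality rotation, $\mathcal F$ contains the area forms $F_1,F_2$ of a timelike plane $\Pi_1$ and of its orthogonal complement $\Pi_2$. Therefore $A=A_1\oplus A_2$ with $\det A_1=\det A_2=\omega$. One block has eigenvalues $1$ and $\omega$. On the mixed forms $\Pi_1\wedge\Pi_2$, the eigenvalues of $A$ are products of one eigenvalue from each block.

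If one of these products equals $\omega$, both blocks have eigenvalues $1$ and $\omega$. For $\omega\ne1$, $A$ then equals $1$ on a non-degenerate plane and $\omega$ on its complement. For $\omega=1$, $A_2=1$ and $A_1$ is unipotent, so $h=\pm\ell\ell$.

If no product equals $\omega$, then $C=F_1\otimes y_1+F_2\otimes y_2$. The identity $C_{[kli]}=0$ forces $y_j\in\Pi_j$. Write $\eta^{(j)}$ and $c^{(j)}$ for the parts of $\eta$ and $c$ in $\Pi_j$. A two-dimensional curl is fixed by its trace, and (4) becomes

$$W_{ikl}=\eta^{(2)}_{ik}c^{(1)}_l+\eta^{(1)}_{ik}c^{(2)}_l-(k\leftrightarrow l). \tag{7}$$

By (b), $c^{(1)}\neq0$ implies $A_2=1$, and $c^{(2)}\ne0$ implies $A_1=1$. So $C$ is supported in one plane, $A=1$ on the other, and $\omega=1$. The remaining block has no eigenvalue $1$, since no product equals $\omega$.

**The null case.** Here $A$ preserves every plane spanned by $\ell$ and another vector of $\ell^\perp$. Thus $A\ell=a\ell$, and $A$ acts on $\ell^\perp/\ell$ as $\omega/a$. Its eigenvalues are $a,a,\omega/a,\omega/a$, so $a=1$ or $a=\omega$.

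If $a=1$, then $h$ vanishes on $\ell^\perp\times\ell^\perp$, and $h=\ell\xi+\xi\ell$ with $1+\ell\cdot\xi=\omega$. If $a=\omega\ne1$, then $A=1$ on a spacelike plane, and $A-\omega$ is a multiple of $\ell\ell$ on its complement.

**The resulting types.** Write $\lambda=\omega-1$. Let $V,K$ denote complementary orthogonal non-degenerate planes, with projectors $\eta_V,\eta_K$. We have found five mutually exclusive types:

- **(i)** $h=\pm\ell\ell$.
- **(ii)** $h$ has image $V$, $\omega=1$, and $C$ is supported in $V$.
- **(iii)** $h=\lambda\eta_K$, with $\lambda\neq0$.
- **(iv)** $h=\lambda\eta_K+\varphi\,\ell\ell$, with $\ell\in V$ and $\lambda\varphi\neq0$.
- **(v)** $h=\ell\xi+\xi\ell$, with $\xi^2\neq0$ and $\ell\cdot\xi=\lambda$.

The last two arise only in the null case, so for them $\mathcal F=\ell\wedge\ell^\perp$.

## 5. Integrating the conditions for agreement

On an open set where $C=0$, we have $H=L=B=W=0$, and $g$ is locally a Hessian. By (c), $P$ vanishes too exactly when $\bar p$ is also a Hessian. We call this *class 0*.

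Each type is described by finitely many equations and inequalities in $h$. On a dense open subset of $\{C\ne0\}$ the type is therefore locally constant, and $V,K,\ell,\xi$ can be chosen smoothly. For this purpose we separate the cases $\lambda=0$ and $\lambda\ne0$ of (v). Below, frame indices $a,b,c$ refer to $V$ and $\mu,\nu,\rho$ to $K$.

**Type (i).** Here $\omega=1$, $p=-h$ and $X=0$, so (5) gives $L=P=W$. The remaining requirement $H=L$ is $\ell^iW_{ikl}=0$. We have $\ell^iC_{kli}=0$ and $c=\mp(\partial_\ell\ell+\ell\,{\rm div}\,\ell)$, so this reads $\ell\wedge\partial_\ell\ell=0$. We obtain the Kerr-Schild metrics, which form *class I*.

**Type (ii).** Let $\tau\neq2$ be the trace of $g$ on $V$. On that plane $g+g^{-1}=\tau$, so

$$X=\kappa(\eta_V-\eta_K),\qquad \kappa=\tfrac12(\tau-2).$$

By (c), $T_{ikl}=\partial_iX_{kl}$ is totally symmetric. Differentiating $X^2=\kappa^2$ gives $T_{iab}=\eta_{ab}\partial_i\kappa$ and $T_{i\mu\nu}=-\eta_{\mu\nu}\partial_i\kappa$. The symmetry of $T_{abc}$ and $T_{\mu\nu\rho}$ then forces $d\kappa=0$. Of any three frame indices, two belong to the same plane, so $T=0$.

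The splitting is thus constant, and $C_{\mu ab}=0$ gives $\partial_\mu g=0$. We obtain *class II*:

$$g=g_V+\eta_K,\qquad \det g_V=1,\qquad {\rm tr}\,g_V={\rm const}\ne2, \tag{8}$$

where $g_V$ depends only on the coordinates of $V$. Conversely, for (8) condition (a) is immediate, (b) follows from (7), and $X$ is constant.

**Type (iii).** Here $p=\lambda\eta_V$ and $X=0$, and $\mathcal F$ consists of the mixed forms. In an adapted frame put $\sigma_{\mu ab}=e_a\cdot\partial_be_\mu$ and $\chi_{a\mu\nu}=e_\mu\cdot\partial_\nu e_a$. Then

$$\begin{aligned}
C_{abc}&=0, & C_{ab\mu}&=\lambda(\sigma_{\mu ba}-\sigma_{\mu ab}),\\
C_{a\mu b}&=\lambda\sigma_{\mu ba}, & C_{a\mu\nu}&=\eta_{\mu\nu}\partial_a\lambda+\lambda\chi_{a\nu\mu},\\
C_{\mu\nu a}&=\lambda(\chi_{a\mu\nu}-\chi_{a\nu\mu}), & C_{\mu\nu\rho}&=\eta_{\nu\rho}\partial_\mu\lambda-\eta_{\mu\rho}\partial_\nu\lambda .
\end{aligned}\tag{9}$$

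Condition (a) says that $\sigma_\mu$ and $\chi_a$ are symmetric and that $\partial_\mu\lambda=0$. Condition (b) says that $W_{akl}=0$. Its $W_{ab\mu}$ components give $\sigma_{\mu ab}=\eta_{ab}{\rm tr}\,\sigma_\mu$, and its $W_{abc}$ components give $c_a=0$. Equivalently,

$$\sigma=0,\qquad 2\partial_a\lambda+\lambda\,{\rm tr}\chi_a=0 . \tag{10}$$

Thus $K$ is integrable, and the leaves of $V$ are the normal planes of a leaf $\Sigma$ of $K$. Each nearby leaf of $K$ is displaced from $\Sigma$ by a normal field that is parallel in the normal bundle. So $\Sigma$ has a parallel normal frame $n_a$, and we may use coordinates

$$x=x_\Sigma(y)+z^an_a(y),\qquad \eta=\eta_{ab}dz^adz^b+\gamma_{\mu\nu}(y,z)\,dy^\mu dy^\nu .$$

Let $J=\det(1+z^a\chi_a|_\Sigma)$. Then ${\rm tr}\chi_a=\partial_a\log J$, and (10) makes $\lambda^2J$ independent of $z$. Since $\lambda$ depends only on $z$ and $J=1$ on $\Sigma$, the polynomial $J$ cannot depend on $y$. That is, $\Sigma$ is *isoparametric*. We obtain *class III*:

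$$g=\eta_{ab}dz^adz^b+\big(1+\lambda_0J^{-1/2}\big)\gamma_{\mu\nu}dy^\mu dy^\nu,\qquad\lambda_0={\rm const}\neq0. \tag{11}$$

Every step is reversible. By (9) and (10), $C$ vanishes exactly when $\Sigma$ is umbilic.

**Null hyperplanes.** In the two remaining types, $X$ is a non-zero multiple of $\ell\ell$. Condition (c) gives $X_{ik}=\partial_kY_i$ locally. The map $Y$ has rank one, so it factors through a function $u$. By the symmetry of $X$, $du$ is proportional to $Y'(u)$.

We normalize $\ell=-Y'(u)$. The level sets of $u$ are then null hyperplanes $\ell(u)\cdot x=f(u)$, and

$$du=\frac{\ell}{N},\qquad N=f'-\ell'\cdot x,\qquad X=-\frac{\ell\ell}{N}. \tag{12}$$

Conversely, every such $X$ has zero curl. Note that $\ell\cdot\ell'=0$, and that $dN=-\ell'$ on each hyperplane.

**Type (iv).** Now $X=-\lambda\varphi\,\ell\ell$, so $h=\lambda\eta_K-X/\lambda$. The second term adds $\lambda^{-2}(X_{li}\partial_k\lambda-X_{ki}\partial_l\lambda)$ to (9). Condition (a) requires $C_{\mu\nu\rho}=C_{abc}=0$, whence $d\lambda\wedge\ell=0$ and the added term vanishes. So $\eta+\lambda\eta_K$ obeys the conditions of type (iii).

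The leaves of $V$ are planes tangent to $\ell$. Hence $\ell'$ lies in $V\cap\ell^\perp$ and is parallel to $\ell$. The hyperplanes are therefore parallel, and $N$ and $\lambda$ depend only on $u$.

We find that when $\Sigma$ lies in a level set of a linear null function $u$, an arbitrary term $\varphi(u)\,du^2$ may be added to (11). Conversely, such a term leaves $C$ and the fixed space $K$ of $A$ unchanged, and it gives $X$ zero curl. Condition (a) holds because $\ell^a\chi_a=0$ and $\partial_\ell\lambda=0$. We include these metrics in class III.

**Type (v).** From $h^2=\lambda h+\xi^2\ell\ell$ we find

$$A=\omega-h+\frac{\xi^2}{\omega}\ell\ell,\qquad X=\frac{\xi^2}{\omega}\ell\ell .$$

So (c) amounts to (12) together with

$$N\xi^2=-(1+\lambda). \tag{13}$$

Define $S_{kl}=\partial_k\xi_l-(\ell'_k\xi_l+\xi_k\ell'_l)/N$. Since $\partial_k\ell_l=\ell_k\ell'_l/N$,

$$C_{kli}=(S_{kl}-S_{lk})\ell_i-\ell_kS_{li}+\ell_lS_{ki}.$$

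Condition (a) requires these two-forms to vanish on $\ell^\perp\times\ell^\perp$ and to be annihilated by $\ell$. This means that $S$ is symmetric on $\ell^\perp$ and that, for some scalar $s$,

$$\begin{aligned}
\ell^kS_{kl}&\equiv\partial_\ell\xi_l-\lambda\ell'_l/N=s\,\ell_l,\\
S_{lk}\ell^k&\equiv\partial_l\lambda-\big[(\xi\cdot\ell')\ell_l+\lambda\ell'_l\big]/N=2s\,\ell_l .
\end{aligned}\tag{14}$$

Then $S$ descends to $\ell^\perp/\ell$. Writing ${\rm tr}'S$ for its trace there, we get $c=-\ell\,{\rm tr}'S$.

Condition (b) says that $Y^iW_{ikl}=0$ for every $Y$ in the image of $p$. This image is ${\rm span}(\ell,\xi)$ if $\lambda=0$, and $\ell^\perp$ otherwise. By (4), the condition on $Y$ is

$$S(Z,Y)=(Z\cdot Y)\,{\rm tr}'S\qquad\text{for all }Z\in\ell^\perp. \tag{15}$$

*First let $\lambda=0$.* Choose a unit vector $\zeta$ orthogonal to $\ell$ and $\xi$. Then (15) says that $S(\cdot,\zeta)=0$ on $\ell^\perp$. Using (13),

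$$S(\zeta,\xi)=-\frac{\xi^2\,\ell'\cdot\zeta}{2N},\qquad S(Z,\zeta)=\zeta\cdot\partial_Z\xi-\frac{(\xi\cdot Z)(\ell'\cdot\zeta)}{N}.$$

Symmetry and (15) therefore hold exactly when $\ell'\cdot\zeta=0$ and $N^{1/2}\xi$ is constant modulo $\ell$ on each hyperplane. Adding (14), we obtain *class IV*:

$$h=\ell\xi+\xi\ell,\qquad \xi=N^{-1/2}e(u)+\psi\ell,\qquad \partial_\ell\psi=-\tfrac12N^{-3/2}\,e\cdot\ell', \tag{16}$$

where $N>0$, $e^2=-1$, $e\cdot\ell=0$ and $\ell'\in{\rm span}(\ell,e)$.

*Now let $\lambda\neq0$.* Then (15) says that $S=0$ on $\ell^\perp$. On each hyperplane we can write $\xi=d(b/N)$, and then $S={\rm Hess}(b)/N$, so $b$ is affine.

Both contractions in (14) are now automatically multiples of $\ell$. Contracting them with $\xi$ shows that their ratio is the required one exactly when $\partial_\xi\lambda=\partial_\ell(\xi^2)$. The right side vanishes by (13), since $N$ and $\lambda=\partial_\ell b/N$ are constant along $\ell$. We obtain *class V*:

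$$h=\ell\xi+\xi\ell,\qquad \xi=d(b/N)+\psi\ell,\qquad \partial_\xi\lambda=0. \tag{17}$$

Here $b$ is affine on each hyperplane, $\lambda=\ell\cdot\xi$ is non-zero and greater than $-1$, and $\psi$ is fixed by (13). The simplest members have $\ell$ and $\lambda$ constant and $\xi=\xi(u)$.

In each case the conditions found are sufficient as well as necessary. Equality of the superpotentials extends from a dense set by continuity, so we have proved the following.

**Theorem 1.** *The Einstein, Landau-Lifshitz, Papapetrou and Weinberg superpotentials are equal if and only if every point of some dense open set has a neighborhood in which $g$ belongs to class 0 or to one of the classes I–V. Where their common value is not zero, the Bergmann-Thomson superpotential shares it precisely in classes I, II and IV.*

## 6. Applying the classification

### Isolated systems

Let $\Omega=\mathbb R\times\{r>R\}$, and suppose that $g\to\eta$ as $r\to\infty$ at each fixed time. Suppose also that the four superpotentials agree and are non-zero on a dense set. We shall use repeatedly that, through any point and in any spatial direction, one of the two half-lines stays in $\Omega$.

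The function ${\rm tr}X^2$ is a non-zero constant in class II and vanishes in the other classes. Its gradient is zero on a dense set, so it is constant on $\Omega$. The decay makes this constant zero, and class II is absent. By continuity, $X$ is everywhere a multiple of the square of a null vector.

Suppose that $X\neq0$ at some point. Choose a spatial direction orthogonal to $\ell$ and $\ell'$ there. By (12), $X$ is constant along the line in that direction. This persists as long as the line stays in $\Omega$, because (12) applies again at each limit point. That contradicts the decay, so $X\equiv0$.

Only types (i) and (iii) remain. By continuity, $h=\lambda\eta_K$ wherever $\lambda\neq0$, and (11) holds near every such point. Suppose there is one.

On a leaf of $V$, $\lambda^{-2}$ is a constant multiple of the polynomial $J$. So $\lambda$ cannot reach zero along the leaf. The leaf therefore fills a whole component of the intersection of its plane with $\Omega$, and $J$ has no zeros on that component. The decay makes $J$ non-constant.

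The normal bundle of $\Sigma$ is flat, so the $\chi_a$ commute and

$$J=(1+\kappa_1\cdot z)(1+\kappa_2\cdot z),$$

with constant $\kappa_1,\kappa_2$, either real or complex conjugate. If $\kappa_1\ne\kappa_2$, the Codazzi equation makes the principal frame parallel on $\Sigma$. The Gauss equation then gives Cartan's identity $\kappa_1\cdot\kappa_2=0$.

If $\partial_t\notin V$, the plane meets $\{r\le R\}$ in a compact convex set, so $J$ has no line of zeros. Hence $\kappa_2=\bar\kappa_1$ is not real. This requires $K$ to be timelike and $V$ spacelike, and then $\kappa_1\cdot\bar\kappa_1\neq0$, a contradiction.

So $\partial_t\in V$ wherever $\lambda\ne0$, and the leaves of $K$ are surfaces in Euclidean space with constant principal curvatures. Where $C\neq0$ they are not umbilic, so they are circular cylinders. But $\lambda$ is constant along a generator, and the leaf continues as the same cylinder while $\lambda\neq0$. This again contradicts the decay. Thus $\lambda\equiv0$ and only class I remains, which gives the converse of the theorem of [7].

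**Theorem 2.** *Let $g$ be smooth on $\mathbb R\times\{r>R\}$ and tend to $\eta$ at spatial infinity, and let $W\neq0$ on a dense set. The four superpotentials agree if and only if $g=\eta\pm\ell\ell$ at every point, with $\ell$ null and geodesic where it is non-zero.*

### Spacetimes admitting agreement of all five

We next ask which spacetimes occur in classes II and IV, allowing a change of chart.

In class IV, consider the map $\Phi(x)=x+a(x)\ell(u)$. Modulo $\ell\ell$,

$$\Phi^*\eta=\eta+\ell\beta+\beta\ell,\qquad \beta=da+a\ell'/N .$$

On each hyperplane $\beta=N\,d(a/N)$. The form $N^{-3/2}e$ is closed there, because $dN\wedge e=0$, so we may choose $a$ to make $\beta=N^{-1/2}e$ on every hyperplane. Then $\Phi^*\eta$ is non-degenerate and flat, and it differs from $g$ by a multiple of $du^2$. The spacetime is therefore Kerr-Schild.

In class II with $V$ timelike, a null coordinate and an affine parameter give $g_V=2\,du\,dv+F\,du^2$. This too is Kerr-Schild. With $V$ spacelike we have a *static string*

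$$ds^2=dt^2-dz^2-d\Sigma^2, \tag{18}$$

where $d\Sigma^2$ is now any two-dimensional Riemannian metric.

Every such cross-section occurs locally. This is an instance of the problem of prescribed principal strains [15], and it can be seen directly. Take an orthonormal coframe $\theta^1,\theta^2$ with connection form $\varpi_1\theta^1+\varpi_2\theta^2$, and a positive constant $s\neq1$. The coframe $s\theta^1,s^{-1}\theta^2$ has connection form $s^2\varpi_1\theta^1+s^{-2}\varpi_2\theta^2$. We need this form to be closed, so that the second coframe defines a flat metric.

If the first coframe is rotated through an unknown angle $\vartheta$, closure becomes a quasilinear equation with principal part $(s^{-2}-s^2)\,e_1e_2\vartheta$. It is strictly hyperbolic and so has smooth local solutions. Cartesian coordinates of the resulting flat metric put (18) in the form (8).

Where $d\Sigma^2$ is curved, (18) is not Kerr-Schild. The condition $R_{ik}\ell^i\ell^k=0$ would force $\ell\propto d(t\pm z)$. The level sets of $t\pm z$ would then be null hypersurfaces of the flat metric without expansion or shear. These are hyperplanes, so $d\Sigma^2$ would be flat.

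**Theorem 3.** *If all five superpotentials agree and are non-zero in a region, then near each point of a dense open subset the spacetime is Kerr-Schild in some chart or is a static string. Conversely, both kinds of spacetime have local charts in which all five agree.*

### The hairy black hole

Classes I, II, IV and V all violate (R1). For class I this was noted in Section 2. In class II, take a null vector tangent to the timelike factor. In classes IV and V, the hypersurfaces of constant $u$ have the same degenerate metric for $g$ as for $\eta$. Their generators thus have no expansion or shear, and the Raychaudhuri equation gives $R_{ik}\ell^i\ell^k=0$.

Class III violates (R2). The metric of the $z$-planes in (11) is flat, with or without the term $\varphi(u)\,du^2$. Along these planes the connection preserves $V$ and $K$, and on $K$ it differs from the Minkowski connection by the scalar gradient $\frac12d\log\omega$. Hence $R^i{}_{jab}=0$.

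**Theorem 4.** *If (R1) and (R2) hold on a dense set, then in any chart the four superpotentials can agree only by vanishing identically. For all five, (R1) alone suffices. In particular, this applies to every open part of the black hole (1) with $q\neq0$.*

## 7. Using weaker forms of agreement

The three prescriptions used in [10] do not by themselves force the Kerr-Schild form. Let $n$ be a unit field with $n^2=\epsilon=\pm1$, put $\Pi=\epsilon\,nn$, and consider

$$g=\omega(\eta-\Pi)+\omega^{-1}\Pi,\qquad\omega>0,\quad\omega\neq1. \tag{19}$$

Then $p=F\,\Pi$ with $F=\omega^2-1$. This has rank one, so $L=P$ by (5). The condition $H=L$ is the vanishing of the two-form $n^iP_{ikl}$, which by (3) equals

$$-dF\wedge n-F\,(dn-\epsilon\,n\wedge\partial_nn).$$

It vanishes exactly when $n$ is hypersurface-orthogonal and $\omega$ is constant on the hypersurfaces.

So any foliation by non-null hypersurfaces yields metrics with $H=L=P$. The choice $n=\partial_t$ gives every spatially flat Friedmann universe, with a non-zero superpotential when the scale factor varies. By Theorem 4, no chart does the same for all five where the sum of density and pressure is non-zero.

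In a spherically symmetric chart, equality of the energies alone already leads to the Kerr-Schild form. For

$$ds^2=\beta\,dt^2-\alpha\,dr^2-2\nu\,dt\,dr-\delta\,r^2d\Omega^2,$$

Virbhadra's formulas [8] and equation (2) give the energies within radius $r$ as

$$E_W=\tfrac r2(\alpha-\delta-r\,\partial_r\delta),\qquad E_L=\delta E_W,\qquad E_B=E_L/\omega,$$

where $\omega=\delta\sqrt{\alpha\beta+\nu^2}$. When $\delta\equiv1$, they also give $E_H=r(\omega^2-\beta)/2\omega$.

If these four energies are equal and non-zero on an open set, then $\delta=\omega=1$ and $\alpha+\beta=2$. Hence $\nu^2=(\alpha-1)^2$ and $g=\eta-(\alpha-1)(dt\pm dr)^2$.

## 8. Conclusion

We have determined when the Einstein, Landau-Lifshitz, Papapetrou and Weinberg superpotentials agree. Apart from the case in which all of them vanish, agreement holds for Kerr-Schild metrics and for four further classes. None of the four can describe the exterior of an isolated system, and so for such systems agreement characterizes the Kerr-Schild form. Adding the Bergmann-Thomson prescription leaves the static string as the only other local geometry. The Martínez-Troncoso black hole is not Kerr-Schild, and no chart gives its four superpotentials a common non-zero value.

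We have not integrated the equations of class 0, in which every energy is zero. Nor have we classified equality of the divergences alone, or agreement of only the three prescriptions of [10], beyond the cases in Section 7. In particular, we do not decide whether some chart makes just those three agree for the metric (1).
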